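\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=14cm,textheight=22cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmq}[theo]{Remark}
\newcommand{\fin}{\hfill$\square$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\Hess}{Hess}

\title{The optimal convexity condition for convergence to the initial singularity in spacetimes of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Résumé}
En courbure constante et en toute dimension, des hypersurfaces de Cauchy tendant vers le bout passé convergent vers la singularité initiale dès que leurs courbures principales sont minorées par $-o(1/\tau)$, où $\tau$ est le temps cosmologique. Ce seuil est optimal.

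\vskip 0.5\baselineskip
\noindent{\bf Abstract}
Consider a maximal globally hyperbolic Cauchy compact spacetime, of any dimension and any constant curvature, with regular cosmological time $\tau$. We prove that Cauchy hypersurfaces tending to the past end converge, as metric spaces, to the initial singularity as soon as their principal curvatures are bounded below by $-o(1/\tau)$. They need not be convex, smooth, or leaves of a foliation. This covers all quasi-concave times and the CMC time. The threshold is optimal in every spacetime whose singularity is not a point. Under the bound $-\varepsilon/\tau$, limit distances are distorted by a factor at most $1+\varepsilon/2$, and the constant $1/2$ is sharp.

\section{Introduction}

A \emph{Cauchy hypersurface} of a spacetime is a subset that every inextensible causal curve meets exactly once. It is a Lipschitz hypersurface, and we assume no further regularity. A spacetime of constant curvature is $MGHC$ if it has a compact Cauchy hypersurface and is maximal for Cauchy embeddings. Throughout, $(M,g)$ is a $MGHC$ spacetime of dimension $n+1\geq3$ and curvature $k\in\{-1,0,1\}$, and a tilde denotes the lift to the universal cover.

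The \emph{cosmological time} $\tau(p)$ is the supremum of the lengths of the causal curves with future endpoint $p$. We assume that it is \emph{regular}: it is finite and tends to $0$ along past inextensible causal curves. Up to time reversal, this holds for all anti-de Sitter spacetimes, all causally incomplete flat ones, and all de Sitter ones of hyperbolic type \cite{ABBZ}.

Let $X$ be the space of gradient lines of $\tau$ near the past end of $\tilde M$. The lift of a Cauchy hypersurface $S$ close to this end is identified with $X$, so the lengths of its Lipschitz curves define a pseudo-distance $d_S$ on $X$. We write $d_a$ for that of $S_a=\{\tau=a\}$. As $a\to0$, $d_a$ tends to a pseudo-distance $d_\Sigma$, whose metric quotient is the \emph{initial singularity} $\Sigma$ (Section~\ref{sec:sing}). We say that Cauchy hypersurfaces $S^j$ \emph{converge to $\Sigma$} if $d_{S^j}\to d_\Sigma$ uniformly on compact sets. This implies convergence in the equivariant Gromov--Hausdorff topology \cite{Paulin}. In dimension $2+1$ and genus at least $2$, $\Sigma$ is the real tree dual to the measured lamination of $M$ \cite{BB}.

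Benedetti and Guadagnini \cite{BG} conjectured that the constant mean curvature (CMC) surfaces of a flat $2+1$ spacetime converge to this tree. Bonsante \cite{Bon} treated the cosmological levels of flat spacetimes, and Andersson \cite{And} the CMC surfaces for simplicial laminations. Belraouti \cite{Bel1} proved the conjecture by establishing convergence for every $C^2$ \emph{quasi-concave} time, that is, every $C^2$ Cauchy time function with convex levels. In \cite{Bel2} he extended this to $C^2$ quasi-concave times in flat spacetimes of any dimension, and in de Sitter and anti-de Sitter spacetimes of dimension $2+1$. These results leave out nonzero curvature in higher dimension. They also leave out non-convex hypersurfaces, which occur as CMC levels in anti-de Sitter spacetimes.

We treat all dimensions and curvatures, and determine how much convexity is needed. Second fundamental forms are $\Pi(v,v)=\la\nabla_v\mathfrak n,v\ra$, where $\mathfrak n$ is the future unit normal. A Cauchy hypersurface is \emph{$\varepsilon$-convex} if its principal curvatures are at least $-\varepsilon/\tau$, in the weak sense of Definition~\ref{def}.

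\begin{theo}\label{main}
There is $a_0>0$, depending only on $M$, with the following property. If $S$ is an $\varepsilon$-convex Cauchy hypersurface, $\varepsilon\geq0$, and $a=\max_S\tau\leq a_0$, then on $X\times X$
\begin{equation}\label{eq:main}
d_\Sigma\leq\Big(1+\frac{\varepsilon}{2\cos a}\Big)d_S+\frac{2a}{\cos a},
\qquad d_S\leq\frac{d_a}{\cos a}.
\end{equation}
In particular, if $S^j$ is $\varepsilon_j$-convex, with $\varepsilon_j\to0$ and $\max_{S^j}\tau\to0$, then $S^j$ converges to $\Sigma$, and its marked length spectrum converges to that of $\Sigma$.
\end{theo}

\begin{cor}\label{cor}
In every dimension and for every $k$, the levels of any continuous quasi-concave time converge to $\Sigma$. So do the levels of the CMC time.
\end{cor}

The hypothesis cannot be relaxed.

\begin{theo}\label{opt}
\emph{(1)} Suppose that $\Sigma$ is not a point, and let $\kappa$ be a positive non-increasing function on $(0,\infty)$. Consider the smooth Cauchy time functions, defined near the past end of $M$, whose levels are spacelike with principal curvatures at least $-\kappa(\tau)$. The levels of all these functions converge to $\Sigma$ if and only if $t\kappa(t)\to0$ as $t\to0$.

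\emph{(2)} In \eqref{eq:main}, $\varepsilon/2$ cannot be replaced by $\theta\varepsilon$ with a constant $\theta<1/2$, even for flat spacetimes of dimension $2+1$.
\end{theo}

For $k\leq0$ we also get the rate $|d_S-d_\Sigma|=O(a+\varepsilon)$ on compact sets. For $k=1$ we prove this rate only where $d_\Sigma<\pi$ (Proposition~\ref{rate}).

As in \cite{Bel1} and \cite{BBZ}, we compare lengths by following the normal flow of a foliation, a Lorentzian counterpart of Sharafutdinov's retraction. The new point is to build the foliation from the single hypersurface $S$. We use the hypersurfaces equidistant from $S$ for a conformal metric, which is essentially $g/\tau^2$ in the flat case. Along this foliation the defect of convexity decays exponentially.

\section{Cosmological time}

Let $(\cs t,\sn t)$ be $(\cos t,\sin t)$, $(1,t)$ or $(\cosh t,\sinh t)$ for $k=-1,0,1$, and let $\tn=\sn/\cs$. The model space is $\mathbb R^{1,n}$ if $k=0$, and otherwise the quadric $\la z,z\ra=k$ in $\mathbb R^{2,n}$ or $\mathbb R^{1,n+1}$. A subset of the quadric is called convex if it is cut out by a convex cone. Let $D$ be the developing map of $\tilde M$.

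\begin{prop}{\em\cite{AGH}.}\label{agh}
The function $\tau$ is a locally Lipschitz time function. Each point $p$ is the endpoint of a unit speed timelike geodesic $\gamma_p:(0,\tau(p)]\to\tilde M$ with $\tau(\gamma_p(t))=t$.\fin
\end{prop}

The next statement is part of the classification of Mess, Scannell and Barbot \cite{Mess,Sca,Bar}; see \cite{ABBZ}, and the summary in \cite[\S2]{Bel2}.

\begin{prop}\label{class}
Every point of $\tilde M$ lies in an open set $\Omega=J^-(\Omega)$ which $D$ maps isometrically onto a convex domain of the model. If $k\leq0$, one can take $\Omega=\tilde M$.\fin
\end{prop}

For $k=1$, $\tilde M$ is the space of round balls of a M\"obius manifold, and $\Omega$ consists of the balls containing a given point.

Fix $a_0<1/2$ such that $\tau>2a_0$ on some Cauchy hypersurface. The levels $S_a$, $a<2a_0$, are then Cauchy hypersurfaces. The support functions in the next proof are in the spirit of \cite{Bon,ABBZ}.

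\begin{prop}\label{hess}
On $\{\tau<2a_0\}$, the function $\tau$ is locally $C^{1,1}$, and $N=-\nabla\tau$ is a future unit vector field whose integral curves are the $\gamma_p$. Almost everywhere,
\begin{gather}
k\tn\tau\,(g+d\tau^2)\leq-\Hess\tau\leq\frac1{\tn\tau}(g+d\tau^2),\label{eq:hess}\\
\Hess(\sn\tau)+k\sn\tau\,g\leq0.\label{eq:conc}
\end{gather}
\end{prop}

\begin{proof}
Fix $p$, identify $\Omega\ni p$ with its image, and write $\gamma_p(t)=\cs t\;r+\sn t\;\nu$. We claim that $\ell(z)=-\la z-r,\nu\ra$ is positive on $\Omega$. Suppose that $z\in\Omega$ and $\ell(z)<0$. For small $\eta>0$, the point $(1-\eta)r+\eta z$, rescaled to the quadric if $k\neq0$, belongs to $\Omega$. The segment joining it to $p$ lies in $\Omega$ and is timelike, of length $\tau(p)-\eta\ell(z)+o(\eta)>\tau(p)$. This is impossible. So $\ell\geq0$ on $\Omega$, and the claim follows since $\Omega$ is open.

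Near $p$ and in the past of nearby points, $\sn^{-1}\ell$ is positive with past unit gradient. It therefore bounds the lengths of past directed causal curves, so $\tau\leq\sn^{-1}\ell$ near $p$. By convexity of $\Omega$, $\tau$ is also at least the Lorentzian distance from $r$ in the model. Both bounds are smooth near $p$ and are equalities at $p$. Their gradient at $p$ is $-\gamma_p'$, which is locally bounded because $\tau$ is locally Lipschitz. Their Hessians at $p$ are the opposites of the two outer terms of \eqref{eq:hess}. Thus $\tau$ is locally semiconcave and semiconvex, hence $C^{1,1}$, and \eqref{eq:hess} holds. Finally, \eqref{eq:conc} follows from $\sn\tau\leq\ell$ and $\Hess\ell=-k\ell g$.
\end{proof}

\section{Initial singularity}\label{sec:sing}

Let $X$ be the space of integral curves of $N$ in $\{\tau<2a_0\}\subset\tilde M$. A line $x\in X$ develops to $a\mapsto\cs a\;r(x)+\sn a\;\nu(x)$, and the maps $r,\nu$ are locally Lipschitz. The lift of a Cauchy hypersurface contained in $\{\tau\leq a_0\}$ is acausal, so it is a locally Lipschitz graph over $X$.

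Consider a Lipschitz curve in $X$, and lift it to the height $\tau=u(s)$. The squared norm of the velocity of the lift is
\begin{equation}\label{eq:speed}
\cs^2u\;|r'+\tn u\;\nu'|^2-u'^2 .
\end{equation}
Here $r'$ and $\nu'$ lie in the Euclidean space $\{kr,\nu\}^\perp$.

\begin{lemm}\label{mono}
At almost every point of a Lipschitz curve in $X$, the function $|r'+t\nu'|$ is non-decreasing, and $|r'+t\nu'|/t$ is non-increasing, for $0<t<\tn 2a_0$.
\end{lemm}

\begin{proof}
Integrate \eqref{eq:hess} along almost every line. This bounds almost everywhere the differential of the projection $\tilde S_a\to\tilde S_b$, by $\cs b/\cs a$ if $b<a$ and by $\sn b/\sn a$ if $b>a$. The projection is locally Lipschitz, so these are Lipschitz constants. They therefore apply along every curve.
\end{proof}

Thus $d_a/\cs a$ decreases, as $a\to0$, to
\[d_\Sigma(x,y)=\inf\int|r'|,\]
the infimum being over Lipschitz curves from $x$ to $y$ in $X$. In other words, $\Sigma$ is the set of initial points of the lines, with its length structure. The pseudo-distance $d_\Sigma$ is dominated by a continuous one, so it is continuous. By Dini's theorem the convergence is uniform on compact sets. For $k=0$ this is the limit studied in \cite{Bon,Bel2}.

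\begin{prop}\label{easy}
Let $a\leq a_0$. Every Cauchy hypersurface $S\subset\{\tau\leq a\}$ satisfies $d_S\leq d_a/\cos a$. If a causal curve in $\{\tau\leq a\}$ joins the lines $x$ and $y$, then $d_\Sigma(x,y)\leq a/\cos a$.
\end{prop}

\begin{proof}
Use \eqref{eq:speed} and Lemma~\ref{mono}. The first assertion follows from $\cs u/\cs a\leq1/\cos a$ for $u\leq a$. Along a causal curve, $u$ is monotone and $|r'|\leq|u'|/\cs u\leq|u'|/\cos a$, which gives the second.
\end{proof}

The next result is needed only for the rate of convergence.

\begin{prop}\label{rate}
Let $K\subset X\times X$ be compact. If $k=1$, assume that $d_\Sigma<\pi$ on $K$. Then $d_a=d_\Sigma+O(a)$ on $K$.
\end{prop}

\begin{proof}
Put $t=\tn a$. The distance $L(t)=d_a(x,y)/\cs a$ is locally Lipschitz in $t$. It is induced by the immersion $r+t\nu$, whose image is locally a $C^{1,1}$ submanifold of the ambient vector space, with normal space spanned by $kr$ and $\nu$. Let $\alpha=r+t\nu$ be a unit speed minimizing geodesic from $x$ to $y$, and put $m=\la\alpha',\nu'\ra=\partial_t|r'+t\nu'|$. Then $0\leq m\leq1/t$ by Lemma~\ref{mono}, and $L'(t)\leq\int m$ for almost every $t$. It suffices to bound $\int m$.

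By the first variation formula $\alpha''$ is normal, so $\alpha''=-k(1-tm)r+m\nu$. Set $f_r=-\la r,\nu(x)\ra$, $f_\nu=-\la\nu,\nu(x)\ra$ and $f=f_r+tf_\nu$. Then
\[f''=-k(1-tm)f_r+mf_\nu .\]
At the endpoints, $\alpha'$ is a unit vector of a Euclidean space independent of $t$. So $f$ and $f'$ are bounded there, uniformly for $(x,y)\in K$ and $t$ small.

If $k=0$, then $f_\nu\geq1$ and $m\leq f''$, which is enough.

If $k=1$, then $f_\nu\geq1$ and $f_\nu+tf_r=-\la\nu+tr,\nu(x)\ra\geq\sqrt{1-t^2}$. Hence
\[f''+f=tf_\nu+m(f_\nu+tf_r)\geq m\sqrt{1-t^2}.\]
For small $t$, the function $\cos(s-L/2)$ has a uniform positive lower bound on $[0,L]$. Multiplying by it and integrating by parts bounds $\int m$.

If $k=-1$, then $\Omega=\tilde M$, and the claim in the proof of Proposition~\ref{hess} gives $\la r(z),\nu(z')\ra\leq0$ for all $z,z'\in X$. So $f_r\geq0$. Also $f_\nu\geq1$. Otherwise, as $X$ is connected, $|f_\nu(z)|<1$ for some $z$, and $\nu(x)$ is joined to $\nu(z)$ by a timelike segment of length less than $\pi$. The vector $r(x)$ is past directed at $\nu(x)$, and $\la r(x),\nu(z)\ra\leq0$, so this segment leaves $\nu(x)$ towards the past. By symmetry it leaves $\nu(z)$ towards the past too, which is absurd. Hence $m\leq f''$ again.
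\end{proof}

\section{Almost convex hypersurfaces}

\begin{defi}\label{def}
A Cauchy hypersurface $S$ is $\varepsilon$-convex if every smooth spacelike hypersurface which passes through a point $p\in S$, and does not meet $I^-(S)$, has principal curvatures at least $-\varepsilon/\tau(p)$ at $p$.
\end{defi}

For a $C^2$ spacelike $S$, this is the corresponding bound on its own principal curvatures. If $J^+(\tilde S)$ is geodesically convex, then $S$ is $0$-convex. Indeed, a test hypersurface with a negative principal curvature at $p$ has short chords meeting $I^-(p)$.

In this section $S$ is $\varepsilon$-convex and $a=\max_S\tau\leq a_0$. Fix a Lipschitz curve $\alpha:[0,1]\to\tilde S$ and a number $0<b<\min_S\tau$. Let $Q$ be a compact neighbourhood of $J^-(\alpha)\cap\{\tau\geq b\}$, and $Q'$ a compact neighbourhood of $Q$. The set $R=J^+(Q')\cap J^-(\tilde S)$ is compact and lies in $\{\tau\leq a\}$.

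We smooth functions by \emph{averaging}. Through $D$, the isometries $h$ of the model close to the identity act near any given compact subset of $\tilde M$. The average of $f\circ h$, for a smooth probability density concentrated near the identity, is smooth. Its gradient and Hessian are the averages of those of $f\circ h$. By the reverse triangle inequality, an average of future vectors of norm at least $c$ has norm at least $c$.

\begin{lemm}\label{phi}
For every $\eta_0>0$ there are a smooth function $\varphi>0$ on $\tilde M$ and constants $c,\varepsilon_0>0$, with $\varepsilon_0/c\leq\varepsilon/\cos a+\eta_0$, such that on $R$ the gradient of $\varphi$ is past timelike and
\[|\nabla\varphi|\geq c,\qquad\Hess\varphi+k\varphi g\leq0,\qquad\varepsilon\varphi/\tau\leq\varepsilon_0 .\]
\end{lemm}

\begin{proof}
Average $\sn\tau$ near $R$, which preserves \eqref{eq:conc}, and extend the result arbitrarily. For $k\geq0$ we have $|\nabla\sn\tau|\geq1$ and $\sn\tau/\tau\leq1/\cos a$ on $R$. For $k=-1$ we have $|\nabla\sn\tau|\geq\cos a$ and $\sn\tau/\tau\leq1$.
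\end{proof}

Let $e$ be the solution on $[0,\infty)$ of $e'=-2ce-e^2$, $e(0)=\varepsilon_0$. It decreases to $0$, and
\begin{equation}\label{eq:int}
\int_0^\infty e(s)\,ds=\int_0^{\varepsilon_0}\frac{de}{2c+e}=\log\Big(1+\frac{\varepsilon_0}{2c}\Big).
\end{equation}

The metric $\hat g=g/\varphi^2$ has the same causal structure as $g$. Let $F(q)$ be the Lorentzian $\hat g$-distance from $q$ to $\tilde S$. This function is continuous, vanishes on $J^+(\tilde S)$, and increases strictly towards the past in $I^-(\tilde S)$. There it is realized by timelike $\hat g$-geodesics $\gamma$.

By the limit curve theorem, the initial unit velocities of these geodesics stay in a compact set when $q$ stays in a compact subset of $I^-(\tilde S)$. For small $\sigma>0$, the $\hat g$-distance to $\gamma(\sigma)$, plus $F(q)-\sigma$, is then a smooth lower support function of $F$ at $q$, with locally uniform $C^2$ bounds. So $F$ is locally semiconvex in $I^-(\tilde S)$. By Alexandrov's theorem it is twice differentiable almost everywhere, and at such points
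\begin{equation}\label{eq:eik}
\la\nabla F,\nabla F\ra=-\varphi^{-2},\qquad\Hess F(\nabla F,\cdot)=\varphi^{-3}d\varphi,
\end{equation}
with $\nabla F$ future directed. Gradients, Hessians and curvatures always refer to $g$.

\begin{prop}\label{ric}
If $F$ is twice differentiable at $q\in Q'\cap I^-(\tilde S)$, then
\[\varphi^2\Hess F(v,v)\geq-e(F)\la v,v\ra\qquad\text{for all }v\in\ker d_qF .\]
\end{prop}

\begin{proof}
Let $s=F(q)$, and let $\gamma:[0,s]\to R$ be a maximizing $\hat g$-geodesic from $q$ to $p\in\tilde S$. In a chart, let $\psi_\eta$ be the second order Taylor polynomial of $F$ at $q$ plus $\eta\|\cdot-q\|^2$, where $\eta>0$. Near $q$, the hypersurface $Y_\eta=\{\psi_\eta=s\}$ is smooth, spacelike and orthogonal to $\gamma$, and $F\leq s$ on it. So $\gamma$ maximizes the $\hat g$-length from $Y_\eta$ to $p$.

There is no focal point of $Y_\eta$ along $\gamma$, the endpoint $p$ included. Otherwise the corresponding Jacobi field, extended by zero, would have zero second variation for $Y_\eta$. It does not vanish at $q$, so it would have positive second variation for $Y_{\eta/2}$, against maximality.

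Therefore the hypersurfaces $Z_\sigma$ which are $\hat g$-parallel to $Y_\eta$, at distance $s-\sigma$ in its future, are smooth and spacelike near $\gamma$ for $0\leq\sigma\leq s$. The hypersurface $Z_0$ contains $p$. It does not meet $I^-(\tilde S)$, because $F\leq s$ on $Y_\eta$. Let $A$ be the shape operator of $Z_\sigma$ at $\gamma(s-\sigma)$, and put $P=\varphi A$. By Definition~\ref{def}, $P(0)\geq-\varepsilon_0$.

The $Z_\sigma$ move with velocity $-\varphi\mathfrak n$. Put $w=d\varphi(\mathfrak n)$, so that $w\geq c$. The intrinsic Hessian of $\varphi$ on $Z_\sigma$ is $\Hess\varphi|_{TZ_\sigma}+wA$, and the variation formula for the shape operator gives
\[\partial_\sigma A=-\Hess\varphi|_{TZ_\sigma}-wA+\varphi A^2-k\varphi\,\mathrm{Id},\qquad\partial_\sigma\varphi=-w\varphi .\]
By Lemma~\ref{phi},
\[\partial_\sigma P\geq P^2-2wP .\]
The least eigenvalue $\mu$ of $P$ is Lipschitz, and satisfies $\mu'\geq\mu^2-2c\mu$ almost everywhere on $\{\mu\leq0\}$. The negative function $-e$ solves the corresponding equation, so $\mu(s)\geq-e(s)$. Finally $Z_s=Y_\eta$ has second fundamental form $\varphi\Hess\psi_\eta$ at $q$. Let $\eta\to0$.
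\end{proof}

The next step is a smoothing in the manner of Greene and Wu \cite{GW}.

\begin{lemm}\label{smooth}
Let $K\subset Q\cap I^-(\tilde S)$ be compact and let $0<\delta<1$. There is a smooth function $G>0$ near $K$, with future timelike gradient, such that on $K$
\[|G-F|\leq\delta,\qquad\varphi|\nabla G|\geq1-\delta,\]
and the levels of $G$ have principal curvatures at least $-(e(G)+\delta)/\varphi$.
\end{lemm}

\begin{proof}
Fix a Riemannian metric $g^+$ and a compact neighbourhood of $K$ in $Q'\cap I^-(\tilde S)$. There $\nabla F$ stays in a compact set of timelike vectors. The form $B=\Hess F+\varphi^{-2}e(F)g$ is nonnegative on $\ker dF$, and $B(\nabla F,\cdot)$ is bounded by \eqref{eq:eik}. Decompose vectors along $\ker dF\oplus\mathbb R\nabla F$. For every $\eta>0$, Young's inequality gives $\lambda>0$ such that $B+\lambda\,dF^2+\eta g^+\geq0$ almost everywhere. Thus $E=\exp(\lambda F)$ satisfies
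\[\Hess E\geq-\lambda E\,\big(\varphi^{-2}e(F)g+\eta g^+\big)\]
almost everywhere. Since $E$ is semiconvex, this also holds in the sense of distributions.

Let $\bar E$ be a sufficiently concentrated average of $E$. Its Hessian has the same lower bound, with $2\eta$ in place of $\eta$, and $|\nabla\bar E|\geq(1-\eta)\lambda E/\varphi$. The direction of $\nabla\bar E$ stays in a compact set of future timelike directions independent of $\eta$ and $\lambda$. So $g^+\leq Cg$ on $\ker d\bar E$, with $C$ independent of them. The levels of $\bar E$ have second fundamental form $\Hess\bar E/|\nabla\bar E|$. Their principal curvatures are therefore at least
\[-\frac{e(F)+2C\eta\varphi^2}{(1-\eta)\varphi}.\]
Take $\eta$ small and $G=\lambda^{-1}\log\bar E$.
\end{proof}

\begin{prop}\label{proj}
There are Lipschitz curves $\bar\alpha_j$ in $\tilde S_b$ with $\bar\alpha_j(s)\in J^-(\alpha(s))$ for all $s$, whose lengths satisfy
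\[\limsup_j L(\bar\alpha_j)\leq\Big(1+\frac{\varepsilon_0}{2c}\Big)L(\alpha).\]
\end{prop}

\begin{proof}
Let $G_j$ be given by Lemma~\ref{smooth} for $K_j=Q\cap\{F\geq1/j\}$ and $\delta=1/j$. For large $j$, slide $\alpha$ to the past along a fixed smooth timelike vector field, onto a curve $\alpha_j$ in the level $\{G_j=3/j\}$. This level lies in $\{2/j\leq F\leq4/j\}$.

We first show that $L(\alpha_j)\to L(\alpha)$. Near a point of $\alpha$, take coordinates $(t,z)$ in which the vector field is $\partial_t$. Then $\tilde S$ and the levels are graphs $t=u(z)$ and $t=u_j(z)$, with $u_j\to u$ uniformly. The $u_j$ are uniformly Lipschitz, since their graphs are spacelike. The second fundamental form of the graph of $u_j$ is $\Hess(u_j-t)/|\nabla(u_j-t)|$. It is uniformly bounded below and the denominator is bounded above, so the $u_j$ are uniformly semiconvex. Hence every limit point of $du_j(z)$ is a subgradient of $u$ at $z$.

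Write $\alpha(s)=(u(z(s)),z(s))$. Where $\alpha$ is differentiable, every subgradient of $u$ at $z(s)$ takes the value $(u\circ z)'(s)$ on $z'(s)$. So $\alpha_j'\to\alpha'$ almost everywhere, and the lengths converge by dominated convergence.

Now move $\alpha_j$ by the flow of the past timelike field $\xi=\nabla G_j/\la\nabla G_j,\nabla G_j\ra$, along which $G_j$ grows at unit rate. The trajectories stay in $K_j$ as long as $\tau\geq b$. So they reach $\tilde S_b$, transversally, within a time $s_0=\max_QF+1$ independent of $j$. This defines $\bar\alpha_j$. A vector $v$ tangent to a level and carried by the flow remains tangent to the levels, and
\[\xi\cdot\log|v|=-\frac{\Pi(v,v)}{|v|^2\,|\nabla G_j|}\leq\frac{e(G_j)+1/j}{1-1/j}.\]
By \eqref{eq:int}, its norm is multiplied by at most $1+\varepsilon_0/(2c)+o(1)$. Finally, $\bar\alpha_j'$ is the transported vector $\alpha_j'$ plus a multiple of $\xi$. As $\xi$ is timelike and orthogonal to the levels, this last term can only decrease the norm.
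\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
The second inequality of \eqref{eq:main} is in Proposition~\ref{easy}. Let $\alpha\subset\tilde S$ join the lines $x$ and $y$. The endpoints of $\bar\alpha_j$ are in the causal past of those of $\alpha$. By Proposition~\ref{easy} and the inequality $d_\Sigma\leq d_b/\cs b$,
\[d_\Sigma(x,y)\leq\frac{2a}{\cos a}+\frac{L(\bar\alpha_j)}{\cs b}.\]
Let $j\to\infty$, then $\eta_0\to0$, then $b\to0$, and take the infimum over $\alpha$. This gives the first inequality.

Since $d_a\to d_\Sigma$ uniformly on compact sets, the $S^j$ converge to $\Sigma$. For $\gamma\in\pi_1(M)$, the first inequality, which is uniform on $X\times X$, gives
\[\liminf_j\,\inf_x d_{S^j}(x,\gamma x)\geq\inf_x d_\Sigma(x,\gamma x).\]
Pointwise convergence gives the opposite inequality for the upper limit.\fin

\section{CMC time}

By \cite{ABBZ}, a neighbourhood of the past end of $M$ is foliated by smooth Cauchy hypersurfaces of constant mean curvature $H=\operatorname{tr}\Pi$. With our sign convention, $H\to+\infty$ at that end. The following estimate is a standard use of Simons' identity. For $k=0$ the convexity goes back to Treibergs \cite{Tre}, and \cite{Treb} has related estimates for $k=-1$.

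\begin{lemm}\label{cmc}
Let $S$ be a smooth spacelike Cauchy hypersurface of constant mean curvature $H>0$. Its principal curvatures are nonnegative if $k\geq0$, and at least $-(n-1)/H$ if $k=-1$. Moreover $\max_S\tau\to0$ as $H\to\infty$.
\end{lemm}

\begin{proof}
Suppose that the least principal curvature attains a negative minimum $\lambda_1=-\mu$, with unit principal direction $v$. By the maximum principle, Simons' identity and the Gauss equation,
\[0\leq(\Delta\Pi)(v,v)=\sum_{i\geq2}(\lambda_1-\lambda_i)(k-\lambda_1\lambda_i)=-\sum_{i\geq2}(\lambda_i+\mu)(k+\mu\lambda_i).\]
The function $\lambda\mapsto(\lambda+\mu)(k+\mu\lambda)$ is convex, and $\lambda_2,\dots,\lambda_n$ have mean $(H+\mu)/(n-1)>0$. Jensen's inequality gives $k+\mu(H+\mu)/(n-1)\leq0$, which proves the first assertion.

Let $p\in\tilde S$ maximize $\tau$. Take $t<\min(\tau(p),1)$ and put $z=\gamma_p(\tau(p)-t)$. No point of $\tilde S$ is at distance more than $t$ from $z$. So $\tilde S$ touches from the past, at $p$, the hyperboloid of centre $z$ and radius $t$. Hence $H\leq n/\tn t$, which proves the second assertion.
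\end{proof}

\noindent\textit{Proof of Corollary \ref{cor}.}
Each $S_a$ is compact, so the early levels of any Cauchy time function lie in its past. The levels of a quasi-concave time are $0$-convex. By Lemma~\ref{cmc}, a CMC level $S$ with $H>0$ is $\varepsilon$-convex with $\varepsilon=(n-1)H^{-1}\max_S\tau$, which tends to $0$. Apply Theorem~\ref{main}.\fin

\section{Wrinkled time functions}

In this section norms refer to the Riemannian metric $g^+=g+2d\tau^2$, and $C$ denotes constants depending only on $M$.

\begin{lemm}\label{bump}
For small $a$ there are finitely many smooth functions $\beta_i\geq0$ on $M$, with compact support in $\{a/2<\tau<2a\}$, such that
\[\sum_i\Big(\frac{\beta_i}a+|d\beta_i|+a|\Hess\beta_i|\Big)\leq C,\qquad\sum_id\beta_i(v)^2\geq\frac{|v|^2}C\quad\text{for }v\in TS_a .\]
\end{lemm}

\begin{proof}
By \eqref{eq:hess}, $|\nabla N|\leq C/\tau$. So for a small $\rho>0$ independent of $a$, the field $N$ is almost parallel along the geodesics $\exp_p(sv)$, where $p\in S_a$, $|v|\leq10\rho a$ and $0\leq s\leq1$. These geodesics stay in $\{a/2<\tau<2a\}$. Since the curvature is constant, $d\exp_p$ and its inverse have norm at most $2$ on this ball, and the normal coordinates $y^0,\dots,y^n$ adapted to $N_p$ have bounded Hessians.

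The map $\exp_p$ is injective on the ball. In $\tilde M$ this is seen by composing with $D$. In $M$, a loop of length at most $40\rho a$ in $\{a/2<\tau<2a\}$ projects, by Lemma~\ref{mono}, to a loop of length at most $C\rho$ in $S_{a_0}$. For small $\rho$ such a loop is contractible.

Take a maximal $\rho a/4$-separated subset of $S_a$ for the distance of $g^+$. Let $\chi\geq0$ be a cut-off function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Around each chosen point, take the $n+1$ functions $\chi(|y|/(\rho a))\,(\rho a+y^l)$. The sets $\{|y|<\rho a/2\}$ cover $S_a$, and by a packing argument in the charts the supports have bounded overlap. The two estimates follow.
\end{proof}

\noindent\textit{Proof of Theorem \ref{opt}(1).}
If $t\kappa(t)\to0$, apply Theorem~\ref{main} with $\varepsilon=\sup_{t\leq a}t\kappa(t)$. Otherwise there are $\eta>0$ and small numbers $a_j$, with $a_{j+1}<a_j/8$, such that $\kappa\geq\eta/a_j$ on $(0,2a_j]$. Fix $x,y\in X$ with $d_\Sigma(x,y)>0$.

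For $a=a_j$, let $\alpha$ be a unit speed curve in $\tilde S_a$ from $x$ to $y$, of length $L\leq d_a(x,y)+a$. Let $w$ be the sum of a random subfamily of the $\beta_i$, each kept independently with probability $1/2$. The variance of $dw(\alpha')$ is $\frac14\sum d\beta_i(\alpha')^2$. So some choice $w=w_j$ satisfies
\begin{equation}\label{eq:rand}
\int_0^Ldw_j(\alpha')^2\geq L/C .
\end{equation}
Set $T_0=\tau+\delta\sum_jw_j$. For small $\delta>0$ this is a locally $C^{1,1}$ function with timelike gradient, and $\tau\leq T_0\leq(1+C\delta)\tau$. By \eqref{eq:hess}, the principal curvatures of its levels are almost everywhere at least
\begin{equation}\label{eq:low}
-C(\tau+\delta/a_j)\quad\text{on }\{a_j/2<\tau<2a_j\},\qquad-C\tau\quad\text{elsewhere}.
\end{equation}

Project $\alpha$ along the cosmological lines to $\{T_0=a\}$. The height $u(s)$ of the projection satisfies $u+\delta w_j=a$, so $a-C\delta a\leq u\leq a$. Its velocity is $u'N+Y$, where $Y\perp N$ and $|Y|\leq1/\cos a$ by Lemma~\ref{mono}. Since $|\nabla N|$ and $|\Hess w_j|$ are at most $C/a$, we have $dw_j(Y)=dw_j(\alpha')+O(\delta)$. Differentiating $u+\delta w_j=a$ gives
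\[u'=-\delta\,dw_j(\alpha')+O(\delta^2),\]
uniformly in $j$. Fix $\delta$ small. By \eqref{eq:rand}, $\int u'^2\geq\theta L$ with $\theta>0$ independent of $j$. By the Cauchy--Schwarz inequality, the projection has length at most $L(\cos^{-2}a-\theta)^{1/2}$. Thus
\[\limsup_jd_{\{T_0=a_j\}}(x,y)\leq\sqrt{1-\theta}\;d_\Sigma(x,y).\]
On the other hand $\{T_0=3a_j\}=S_{3a_j}$, and these levels converge to $\Sigma$.

Finally, smooth $T_0$ by convolution in charts and a partition of unity. The result $T$ can be taken arbitrarily close to $T_0$ in the fine $C^1$ topology, so the last two conclusions persist. Since $dT_0$ is continuous, \eqref{eq:low} persists too, with $C$ doubled. If $\delta$ was chosen small compared with $\eta$, these bounds exceed $-\kappa(\tau)$ for small $\tau$. So for small $t_0$, the restriction of $T$ to $\{T<t_0\}$ is a Cauchy time function of the required kind, and the distances on its levels have no limit.\fin

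\medskip
\noindent\textit{Proof of Theorem \ref{opt}(2).}
Let $M$ be the flat $2+1$ spacetime whose lamination is a simple closed geodesic of weight $1$. It is obtained by inserting a slab
\[-d\tau^2+\tau^2d\omega^2+dz^2,\qquad0\leq z\leq1,\]
into a quotient of the future cone \cite{Mess,BB}. The lines $x,y$ given by $\omega=0$ and $z=0,1$ satisfy $d_\Sigma(x,y)=1$.

Fix $\varepsilon,\psi_0>0$, and consider the arc
\[\tau=a\exp\frac{1-\cosh\psi}\varepsilon,\qquad dz=\frac\tau\varepsilon\cosh\psi\,d\psi,\qquad|\psi|\leq\psi_0 .\]
Its slope is $-\tanh\psi$ and its length element is $\tau\,d\psi/\varepsilon$. The surface it sweeps out as $\omega$ varies has principal curvatures $-\varepsilon/\tau$ and $\cosh\psi/\tau$.

Choose $a$ so that the arc has width $1/m$, and place $m$ copies end to end across the slab. Continue outside the slab by the cosmological level through their ends, which is convex. At each corner the slope jumps upwards, so no smooth surface touches there from the future. We obtain an $\varepsilon$-convex Cauchy surface $S$, with $a\to0$ as $m\to\infty$, and
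\[d_S(x,y)\leq\frac{\int_0^{\psi_0}\exp(-\varepsilon^{-1}\cosh\psi)\,d\psi}{\int_0^{\psi_0}\cosh\psi\,\exp(-\varepsilon^{-1}\cosh\psi)\,d\psi}.\]
As $\psi_0\to\infty$, the right side tends to the ratio of Bessel functions
\[K_0(1/\varepsilon)/K_1(1/\varepsilon)=1-\varepsilon/2+O(\varepsilon^2).\]
For small $\varepsilon$, this excludes every constant $\theta<1/2$.\fin

\begin{rmq}
For fixed $\varepsilon$, the best universal distortion factor in the limit $a\to0$ lies between $K_1(1/\varepsilon)/K_0(1/\varepsilon)$ and $1+\varepsilon/2$. These agree up to $O(\varepsilon^2)$. We have not determined its exact value.
\end{rmq}

\end{document}
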